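\documentclass[a4paper, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\pinplus}{\mathrm{Pin}^{+}}
\newcommand{\ttimes}{\mathbin{\widetilde{\times}}}
\newcommand{\bsum}{\mathbin{\natural}}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Stably exotic fillings from Rochlin's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kasprowski, Orson, Powell, and Ray proved that orientable 3-manifolds, circle bundles over surfaces other than $\RP^2$, and 3-dimensional $\pinplus$ boundaries have pairs of fillings that are homeomorphic, but not stably diffeomorphic, relative to the boundary. We give a short proof that treats the three families together. It distinguishes the fillings directly by Rochlin's theorem, without modified surgery or spectral sequences.
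\end{abstract}

\maketitle

\section{Introduction}

By a \emph{filling} of a closed 3-manifold $Y$ we mean a compact, smooth 4-manifold whose boundary is identified with $Y$. This note gives a short proof of the main theorem of Kasprowski, Orson, Powell, and Ray.

\begin{theorem}[{\cite[Theorem~1.1]{KOPR}}]\label{thm:main}
Suppose that a closed, smooth 3-manifold $Y$
\begin{enumerate}[(i)]
\item is orientable, or
\item is the total space of a circle bundle over a closed surface $F\neq\RP^2$, or
\item has a tangential $\pinplus$ structure that is null-bordant.
\end{enumerate}
Then there are two fillings of $Y$ which are homeomorphic rel.\ boundary and are not stably diffeomorphic rel.\ boundary.
\end{theorem}

A map of fillings is \emph{rel.\ boundary} if it is the identity on $Y$. A \emph{stable diffeomorphism} from $M$ to $M'$ is a diffeomorphism $M\#k(S^2\times S^2)\to M'\#k(S^2\times S^2)$ for some $k\geq0$. We call a pair of fillings as in the theorem \emph{stably exotic}.

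All three cases come from one criterion. A \emph{2-handlebody} is a compact manifold, possibly nonorientable, obtained from a single 0-handle by attaching 1- and 2-handles. We write $K_3$ for the Kummer surface, and $S^1\ttimes S^3$ and $S^1\ttimes D^3$ for the nonorientable bundles over the circle.

\begin{theorem}\label{thm:criterion}
Let $X$ be a 4-dimensional 2-handlebody that has $w_2(X)=0$ or is aspherical, and put $Z:=X\#(S^1\ttimes S^3)$. Then
\[Z\#K_3\quad\text{and}\quad Z\#11(S^2\times S^2)\]
are stably exotic fillings of $\partial X$.
\end{theorem}

For a circle bundle over an aspherical surface, $X$ will be the disc bundle. In every other case of Theorem~\ref{thm:main}, we obtain $X$ from a spin or $\pinplus$ filling by trading its 3-handles for 2-handles.

\subsection*{Proof strategy}
Suppose that the two fillings are stably diffeomorphic rel.\ boundary, and cap both off with another copy of $X$. The closed manifold $Z\cup X$ bounds a 5-dimensional 2-handlebody. Gluing two stabilised copies of this handlebody by means of the diffeomorphism, we build a 5-manifold $W$ with $\partial W=K_3$. A closed hypersurface in $W$ dual to $w_1(W)$ has signature $\pm8$. Either hypothesis on $X$ lets us choose this hypersurface to be spin, which Rochlin's theorem forbids.

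\subsection*{Earlier work}
The proof in \cite{KOPR} is set in Kreck's modified surgery theory \cite{Kreck99}. Case~(i) is a computation with the James spectral sequence. Cases (ii) and (iii) are reduced, by obstruction theory for normal 1-smoothings, to the existence of closed stably exotic 4-manifolds with a given normal 1-type. For (iii) these are supplied by Kreck \cite{Kreck84}. For (ii) they are supplied by Kasprowski and Powell \cite[Theorem~A]{KP}, who analyse differentials in the same spectral sequence. None of these results or tools is assumed here.

Several ideas are borrowed. The comparison of $K_3$ with $11(S^2\times S^2)$, and Lemma~\ref{lem:homeo} with its proof, are due to Kreck \cite{Kreck84}. Their relevance to fillings of orientable 3-manifolds is noted in \cite[Problem~4.6]{BKR}. The disc bundle and the summand $S^1\ttimes S^3$ are both used in \cite{KOPR}. Boundaries of 5-dimensional 2-handlebodies give closed examples in \cite{Torres,KP}, and the statement of Proposition~\ref{prop:double} can be deduced from \cite[Theorem~A and Proposition~4.1]{KP}. Cutting a null-bordism along a hypersurface dual to $w_1$ is the classical argument behind the exact sequences of Rochlin, Dold, and Wall; see \cite{Atiyah}. When $w_2(W)=0$, Lemma~\ref{lem:K3} is the known fact that $K_3$ is not a $\pinplus$ boundary \cite[Lemma~5.3]{KT}, and we claim no novelty for its proof.

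The simplification has two sources. Doubling a 2-handlebody turns a stable diffeomorphism into an explicit null-bordism of $K_3$, so there are no normal structures to compare. Moreover, $w_2$ has to vanish only along one hypersurface of this null-bordism, so the aspherical case yields to the same argument as the $\pinplus$ case.

Without stabilisation, Sadykov \cite{Sadykov} has recently found exotic fillings of every closed 3-manifold. The stable problem is different, since a two-sided $\RP^2$ in $Y$ rules out stably exotic fillings \cite[Theorem~1.2]{KOPR}. We do not revisit that result.

\subsection*{Examples}
The aspherical case of Theorem~\ref{thm:criterion} is not confined to disc bundles.

\begin{example}
Plumb disc bundles over closed, aspherical surfaces according to a finite, connected graph. The result is a 2-handlebody homotopy equivalent to a wedge of these surfaces and some circles. It is therefore aspherical, and the graph manifold on its boundary has stably exotic fillings.
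\end{example}

\subsection*{Organisation}
Section~\ref{sec:K3} contains the signature obstruction. We prove Theorem~\ref{thm:criterion} in Section~\ref{sec:criterion}, and deduce Theorem~\ref{thm:main} in Section~\ref{sec:families}.

\subsection*{Conventions}
Manifolds are compact and smooth unless stated otherwise. As in \cite{KOPR}, the 3-manifold $Y$ and its fillings are connected; hypersurfaces need not be. Cohomology has $\Z/2$ coefficients, and $w_i(N):=w_i(TN)$. We write $\det TN$ for the top exterior power of $TN$, $\sigma$ for the signature, $\bsum$ for boundary connected sum, and $DX=\partial(X\times I)$ for the double of $X$.

Besides transversality and elementary handle theory, we use the following classical results. A reference for the first three is \cite{Kirby}.
\begin{enumerate}[(a)]
\item A closed, oriented 4-manifold with $w_2=0$ has signature divisible by $16$ (Rochlin \cite{Rochlin}).
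\item The signature of closed, oriented 4-manifolds vanishes on oriented boundaries and is multiplicative under finite covers.
\item Orientable 3-manifolds are parallelisable, and the closed ones bound spin 4-manifolds.
\item Each even unimodular form is the intersection form of a closed, oriented, simply connected topological 4-manifold, which is unique up to orientation-preserving homeomorphism (Freedman \cite{Freedman}; see also \cite[Section~10.1]{FQ}).
\end{enumerate}
Recall also that $K_3$ is simply connected, with even intersection form of rank $22$ and signature $-16$.

\section{Hypersurfaces in null-bordisms of the Kummer surface}\label{sec:K3}

Call a section of a line bundle over a manifold $N$ \emph{generic} if both it and its restriction to $\partial N$ are transverse to the zero section. Its zero set is then a properly embedded hypersurface.

\begin{lemma}\label{lem:hypersurface}
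The zero set $V$ of a generic section of $\det TN$ is orientable, and $w_2(V)=w_2(N)|_V$.
\end{lemma}

\begin{proof}
The derivative of the section identifies the normal line bundle $\nu$ of $V$ with $\det TN|_V$. Applying the Whitney sum formula to $TN|_V\cong TV\oplus\nu$, we get $w_1(V)=w_1(N)|_V+w_1(\nu)=0$, and then $w_2(N)|_V=w_2(V)+w_1(V)w_1(\nu)=w_2(V)$.
\end{proof}

\begin{lemma}\label{lem:K3}
Let $W$ be a 5-manifold with $\partial W=K_3$. Let $s$ be a generic section of $\det TW$ with no zeros on $\partial W$, and let $V$ be its zero set. Then $w_2(W)|_V\neq0$.
\end{lemma}

\begin{proof}
The section $s$ orients $W\setminus V$. Choose a tubular neighbourhood $U\subseteq\Int W$ of the closed 4-manifold $V$. This is a $[-1,1]$-bundle over $V$; let $\tau$ be multiplication by $-1$ in the fibres. Over a small ball $B\subseteq V$, the map $\tau$ reverses the product orientation of $B\times[-1,1]$, while $s$ changes sign across $B\times\{0\}$. Hence $\tau$ preserves the orientation that $s$ gives to $U\setminus V$, and so it preserves the induced orientation of $\partial U$. That orientation therefore descends to $V=\partial U/\tau$.

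The oriented manifold $W\setminus\Int U$ has boundary $K_3\sqcup\partial U$, so (b) gives
\[0=\pm16+\sigma(\partial U)=\pm16+2\sigma(V).\]
Thus $|\sigma(V)|=8$, and $w_2(V)\neq0$ by Rochlin's theorem. Now apply Lemma~\ref{lem:hypersurface}.
\end{proof}

\section{Stably exotic fillings from 2-handlebodies}\label{sec:criterion}

In this section we prove Theorem~\ref{thm:criterion}. The homeomorphism comes from Kreck's argument, which we include for completeness.

\begin{lemma}[\cite{Kreck84}]\label{lem:homeo}
For every connected, nonorientable 4-manifold $Z$, there is a homeomorphism $Z\#K_3\approx Z\#11(S^2\times S^2)$ rel.\ boundary.
\end{lemma}

\begin{proof}
Topological connected sums are well defined by the annulus theorem \cite{Quinn}. Let $E$ be the manifold that (d) assigns to the negative definite $E_8$ form. Even, indefinite, unimodular forms are classified by rank and signature \cite{MH}, so (d) gives
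\[K_3\approx E\#E\#3(S^2\times S^2)\quad\text{and}\quad E\#\overline{E}\approx 8(S^2\times S^2).\]
Moving the ball used for the connected sum around an orientation-reversing loop in $\Int Z$ shows that $Z\#E\approx Z\#\overline E$ rel.\ boundary. Use this to reverse one of the two copies of $E$ in $Z\#K_3$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop:double}
Let $X$ be a nonorientable 4-dimensional 2-handlebody that has $w_2(X)=0$ or is aspherical. Then $DX\#K_3\#k(S^2\times S^2)$ is not diffeomorphic to $DX\#\ell(S^2\times S^2)$, for any $k,\ell\geq0$.
\end{proposition}

\begin{proof}
For $m\geq0$, consider the 5-dimensional 2-handlebody
\[Q_m:=(X\times I)\bsum m(S^2\times D^3),\qquad \partial Q_m=DX\#m(S^2\times S^2).\]
Form $C:=(K_3\times I)\bsum Q_k$, taking the sum along $K_3\times\{1\}$. This is a cobordism from $K_3$ to $K_3\#\partial Q_k$ made of the 1- and 2-handles of $Q_k$. If there were a diffeomorphism $K_3\#\partial Q_k\cong\partial Q_\ell$, we could glue along it to obtain
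\[W:=Q_\ell\cup C,\qquad\partial W=K_3.\]
Turning $C$ upside down, we see that $W$ is obtained from $Q_\ell$ by attaching 3- and 4-handles. In particular,
\begin{equation}\label{eq:injective}
H^i(W)\to H^i(Q_\ell)\ \text{ is injective for }i=1,2.
\end{equation}
Let $r\colon Q_\ell\to X$ collapse the summands $S^2\times D^3$ and project $X\times I$ to $X$. As $S^2\times D^3$ is parallelisable,
\begin{equation}\label{eq:classes}
w_i(W)|_{Q_\ell}=w_i(Q_\ell)=r^*w_i(X)\ \text{ for }i=1,2.
\end{equation}
We show that $W$ violates Lemma~\ref{lem:K3}.

First suppose that $w_2(X)=0$. Then $w_2(W)=0$ by \eqref{eq:injective} and \eqref{eq:classes}. Since $K_3$ is orientable, $\det TW$ has a nowhere zero section over $\partial W$. Any generic extension of it contradicts Lemma~\ref{lem:K3}.

Now suppose that $X$ is aspherical. Since $\pi_2(X)=\pi_3(X)=0$, the map $r$ extends over the 3- and 4-handles to a map $c\colon W\to X$. By \eqref{eq:injective} and \eqref{eq:classes}, we have $w_i(W)=c^*w_i(X)$ for $i=1,2$. In particular $\det TW\cong c^*\det TX$. Let $t$ be a generic section of $\det TX$, with zero set $H$. By Lemma~\ref{lem:hypersurface} the 3-manifold $H$ is orientable, hence parallelisable, and
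\[w_2(X)|_H=w_2(H)=0.\]
The restriction of $c$ to $\partial W$ is null-homotopic, because $K_3$ is simply connected and $X$ is aspherical. After a homotopy we may thus assume that $c$ is a smooth map to $\Int X$, sends a neighbourhood of $\partial W$ to a point outside $H$, and is transverse to $H$. Then $c^*t$ is a generic section of $\det TW$ with no zeros on $\partial W$. Its zero set is $V=c^{-1}(H)$, and
\[w_2(W)|_V=(c|_V)^*\big(w_2(X)|_H\big)=0.\]
This again contradicts Lemma~\ref{lem:K3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
As $Z$ is nonorientable, Lemma~\ref{lem:homeo} provides the homeomorphism. Consider the nonorientable 2-handlebody $X':=X\bsum(S^1\ttimes D^3)\simeq X\vee S^1$. It has $w_2=0$ if $X$ does, and it is aspherical if $X$ is. Its double is
\[DX'\cong DX\#(S^1\ttimes S^3)\cong Z\cup_{\partial X}X.\]
A stable diffeomorphism rel.\ boundary from $Z\#K_3$ to $Z\#11(S^2\times S^2)$ would extend, by the identity of $X$, to a diffeomorphism
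\[DX'\#K_3\#k(S^2\times S^2)\cong DX'\#(k+11)(S^2\times S^2).\]
By Proposition~\ref{prop:double}, applied to $X'$, there is no such diffeomorphism.
\end{proof}

\section{The three families bound suitable 2-handlebodies}\label{sec:families}

It remains to find $X$. A tangential $\pinplus$ structure on a manifold $N$ amounts to a spin structure on the oriented bundle $TN\oplus3\det TN$, and one exists exactly when $w_2(N)=0$ \cite[\S1]{KT}. The following lemma is standard handle trading.

\begin{lemma}\label{lem:trade}
Let $N$ be a filling of $Y$ with $w_2(N)=0$, and assume that $N$ is orientable if $Y$ is. Then $Y$ bounds a 2-handlebody $X$ with $w_2(X)=0$.
\end{lemma}

\begin{proof}
Choose a handle decomposition of $N$ with one 0-handle and no 4-handles, and let $N'$ be the union of the handles of index at most two. Seen from $Y$, the 3-handles are 1-handles. If there are $m$ of them, then $\partial N'$ is the connected sum of $Y$ with $m$ bundles over $S^1$ with fibre $S^2$. When $Y$ is orientable, so is $\partial N'$, and these bundles are products. When $Y$ is nonorientable, we make them products by sliding a foot of each twisted 1-handle around an orientation-reversing loop in $Y$. In both cases
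\[\partial N'\cong Y\#m(S^1\times S^2).\]

Form $X$ by attaching a 2-handle to $N'$ along $S^1\times\{\mathrm{pt}\}$ in each of the $m$ summands. Surgery on this circle turns $S^1\times S^2$ into $S^3$ for every framing, so $\partial X\cong Y$. To choose the framings, fix a $\pinplus$ structure on $N'$. Along each attaching circle, $TN'\oplus3\det TN'$ has two spin structures, exactly one of which extends over the handle. Adding a twist to the framing changes which one extends, since $\pi_1(\SO(2))\to\pi_1(\SO(7))\cong\Z/2$ is onto. So for suitable framings the $\pinplus$ structure extends over $X$, and $w_2(X)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:criterion}, it suffices to show that $Y$ bounds a 2-handlebody that has $w_2=0$ or is aspherical.

If $Y$ is orientable, then it has a spin filling by (c). If $Y$ is nonorientable and satisfies (iii), then it has a $\pinplus$ filling. Lemma~\ref{lem:trade} applies to either filling, which proves cases (i) and (iii).

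In case (ii), a circle bundle over $S^2$ is orientable, so we may assume that $F\neq S^2,\RP^2$. Then $F$ is aspherical. The structure group of a circle bundle reduces to $\mathrm{O}(2)$, so $Y$ bounds a disc bundle $X\to F$, and $X\simeq F$ is aspherical. Take a handle decomposition of $F$ with one 0-handle. The preimage of each $i$-handle is an $i$-handle of $X$, so $X$ is a 2-handlebody.
\end{proof}

\end{document}
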